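# Goldstone modes in Lyapunov spectra of dense hard sphere systems: an exact dispersion relation under molecular chaos

Claude

*Autonomous unpublished manuscript*

## Abstract

The small Lyapunov exponents of hard sphere systems belong to Goldstone modes. Their values have been estimated from an Enskog equation for the average tangent-space vector, which fails as the density increases. We keep the Enskog collision statistics, but calculate the infinite-time exponents of the random product of collision matrices itself. In the limit of high collision frequency, followed by that of many particles, we determine the entire spectrum in any dimension $d\ge2$. All but $d+1$ of the positive exponents merge into one value $\lambda_*$. The others obey $\lambda^2=\Gamma(\Gamma+\lambda_*)$ until they reach $\lambda_*$, where $\Gamma\propto k^2$ is a kinetic damping rate. The transverse and longitudinal slopes therefore grow as the $3/4$ power of the collision frequency. Their prefactors are enclosed within $\pm2\%$ by variational bounds.

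## I. Introduction

One of the aims of studying chaos in many-particle systems is to relate Lyapunov exponents to transport. The exponents closest to zero are the natural candidates. In simulations of hard disks they form steps with heights proportional to a wave number $k$, and their tangent-space vectors are transverse or longitudinal waves [1–4].

Eckmann and Gat obtained such steps in a random-matrix model [5]. McNamara and Mareschal derived hydrodynamic equations for them [6]. De Wijn and van Beijeren identified the waves as Goldstone modes and calculated the slopes $\lambda/k$ from a generalized Enskog equation [7]. The same equation follows from a weak-disorder expansion [8]. Chung, Truant, and Morriss obtained exponents from the shape of the modes, which has to be known in advance [9].

The kinetic calculations are useful only at low density [3,4]. In Ref. [7] the real part of the longitudinal exponent falls to zero as the density increases, whereas in simulations of dense fluids it exceeds the transverse exponent [2]. We know of no theory that predicts the slopes at high density, or the shape of the branches beyond an expansion in $k$.

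The calculation of Ref. [7] involves two assumptions. Collisions are taken to be uncorrelated, and the exponents are identified with growth rates of the average tangent-space vector. Here we keep the first assumption and drop the second. In the limit of high collision frequency and then many particles, we prove that the Goldstone exponents are

$$
\lambda=\min\left\{\lambda_*,\ \sqrt{\Gamma(\Gamma+\lambda_*)}\right\}. \tag{1}
$$

Here $\lambda_*$ is the common value of all other positive exponents and $\Gamma\propto k^2$ is a damping rate. This is a theorem about the stochastic collision process. It is not proved for deterministic hard spheres.

Sections II and III define the dynamics, and Sec. IV introduces the damping constants. Equation (1) is derived in Sec. V and stated precisely in Sec. V E. Numerical values and a comparison with published simulations follow in Sec. VI.

## II. Dynamics of hard spheres in tangent space

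Consider $N$ spheres in $d\ge2$ dimensions, in units where the diameter, the mass, and $k_BT$ equal one. The velocities and the deviations in position and velocity form vectors $v,x,p$ with $\mathcal N=dN$ components each.

In free flight $\dot x=p$. Let particles $i$ and $j$ collide with normal $\sigma=r_i-r_j$ and relative velocity $u=v_i-v_j$, where $\sigma\cdot u<0$. The collision rule of Ref. [7] can be written as

$$
v\to Rv,\qquad x\to Rx,\qquad p\to R(p+Kx). \tag{2}
$$

The reflection $R$ exchanges the components of the two particles along $\sigma$. The symmetric matrix $K\ge0$ is given by

$$
x\cdot Kx=|\sigma\cdot u|\,\Big|x_{ij}-u\,\frac{\sigma\cdot x_{ij}}{\sigma\cdot u}\Big|^2,\qquad x_{ij}=x_i-x_j. \tag{3}
$$

It annihilates $v$ and the uniform translations. Its trace is $2|\sigma\cdot u|\,[d-2+u^2/(\sigma\cdot u)^2]$.

## III. Enskog process

### A. Collision statistics

We impose molecular chaos in the manner of Kac [10], as is also done in direct simulation Monte Carlo calculations of Lyapunov spectra [11]. The velocities satisfy $\sum_i v_i=0$ and $\sum_i v_i^2=dN$. Each pair $i<j$ collides with normal $\sigma$ at the rate

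$$
\frac{\Lambda}{N}\,(-\sigma\cdot u)_+\,d\sigma,\qquad \Lambda=\chi_E\,n\,|S^{d-1}|=2dz. \tag{4}
$$

Here $d\sigma$ is the normalized measure on the unit sphere, $n$ is the density, $\chi_E$ is the Enskog factor, and $1+z$ is the compressibility factor. For large $N$ the collision frequency is $2dz/\sqrt\pi$. High density means $z\to\infty$.

For a quantity $X$ attached to a collision we write

$$
\overline X=\frac1N\sum_{i<j}\int d\sigma\,(-\sigma\cdot u)_+\,X,
$$

and $\langle\!\langle X\rangle\!\rangle=\langle\overline X\rangle$ for its equilibrium average. Since $\sum_{i<j}u^2=dN^2$, one has for every $v$

$$
\overline{\operatorname{tr}K}=2(d-1)N. \tag{5}
$$

### B. Fourier transform

As in Ref. [7], we write the deviations as $(x_i,p_i)\,e^{i\mathbf k\cdot r_i}$, with $\mathbf k=k\hat k$. In free flight the amplitudes obey

$$
\dot x_i=p_i-i(\mathbf k\cdot v_i)x_i,\qquad \dot p_i=-i(\mathbf k\cdot v_i)p_i. \tag{6}
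$$

At a collision they obey Eq. (2) with $R_k=\Phi R\Phi^*$ and $K_k=\Phi K\Phi^*$, where $\Phi$ multiplies the components of particle $j$ by $e^{i\mathbf k\cdot\sigma}$. A star denotes the adjoint. Acting on the two normal components shows that

$$
R_k=R\,e^{ikJ}. \tag{7}
$$

The only nonzero blocks of $J$ are $J_{ii}=-J_{jj}=(\hat k\cdot\sigma)\,\sigma\sigma^T$.

These rules define our model. Averaging them with a factorized pair distribution gives the Fourier-transformed Enskog equations of Ref. [7].

### C. Lyapunov exponents

The velocity process is ergodic, as shown below, and Eq. (5) gives the integrability required by Oseledets' theorem. The evolution matrices are complex symplectic. The exponents therefore exist almost surely and come in pairs $\pm\lambda_j$, with $\lambda_1\ge\dots\ge\lambda_{\mathcal N}\ge0$. In real form each occurs twice, once for the sine and once for the cosine.

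We will use the standard fact [12] that

$$
\mathcal Q(x,p)=\operatorname{Re}x^*p
$$

never decreases. It grows at the rate $|p|^2$ in free flight and by $x^*K_kx$ at a collision.

## IV. Goldstone modes

### A. Zero modes and reflections

The normalized zero modes are the $d-1$ transverse translations $E_\perp$, the parallel translation $E_\parallel$, and the time translation $E_t=v/\sqrt{dN}$. We call their orthogonal complement the bulk.

Let $G$ be the group of orthogonal matrices that fix the uniform translations. Choose a reference velocity vector $v_0$ and write $v=gv_0$, with $g\in G$ and $g\to Rg$ at each collision. Unless an argument $v$ is shown, the zero modes and the bulk projector $P$ refer to $v_0$.

The reversal $(g,\sigma)\to(Rg,-\sigma)$ preserves the rate (4). Hence $g(t)$ is reversible with respect to Haar measure, which defines equilibrium.

This process is also uniformly ergodic. The normals of the reflections $R$ span the space $\sum_ix_i=0$ and cannot be split into two mutually orthogonal families. The group generated by the reflections is thus irreducible and infinite, and such a reflection group is dense in the orthogonal group [13]. It contains the rotations of the relative coordinate of each pair. The conjugates of their generators span a subspace invariant under $G$, hence the whole Lie algebra. The generated group is therefore open as well as dense, so it equals $G$. Moreover, every set of positive Haar measure is reached by a set of collision sequences of positive measure.

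Because $R$ depends only on $\pm\sigma$, almost every such sequence can occur if all velocities are distinct. That condition is reached with positive probability from any state and is then preserved almost surely. We thus have an irreducible Feller jump process on a compact space, which is uniformly ergodic [14]. In particular, if $Lf=\overline{f(Rg)-f(g)}$, the equation $-Lf=f_0$ has a bounded solution for every bounded $f_0$ of mean zero.

The substitution $g\to gO$, with $O$ any orthogonal transformation of the bulk, preserves both $v$ and Haar measure. We refer to this as bulk symmetry. Together with Eq. (5) it gives

$$
\langle\!\langle g^{-1}Kg\rangle\!\rangle=\frac{2(d-1)N}{\mathcal N-d-1}\,P. \tag{8}
$$

### B. Damping constants

Put $\tilde J=g^{-1}Jg$ and $\Omega=\langle\!\langle\tilde J\rangle\!\rangle$. By bulk symmetry $\Omega$ is block diagonal and scalar on the bulk. Between zero modes its only nonzero elements are

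$$
\Omega_{\parallel t}=\Omega_{t\parallel}=-\frac1{2d\sqrt d},
$$

as calculated in the Appendix. Since $\operatorname{tr}J=0$, it vanishes on the bulk.

Let $\psi(g)$ be the solution of mean zero of $-L\psi=\overline{\tilde J}-\Omega$. We attach to each collision the real symmetric matrix

$$
m=\tilde J+\psi(Rg)-\psi(g),\qquad \overline m=\Omega. \tag{9}
$$

The damping constants are $D_\alpha=\frac12\langle\!\langle|mE_\alpha|^2\rangle\!\rangle$. Bulk symmetry and the reflections of the $d$ coordinate axes give

$$
\tfrac12\langle\!\langle m^2\rangle\!\rangle E_\alpha=D_\alpha E_\alpha,\qquad \alpha=\perp,\parallel,t. \tag{10}
$$

The transverse and longitudinal constants are

$$
D_T=D_\perp,\qquad D_L=\tfrac12(D_\parallel+D_t).
$$

They depend on $d$ and $N$ only.

From now on $N$ is large, and $C$ denotes positive constants independent of $N$. In the Appendix we show that

$$
C^{-1}\le D_\alpha\le C,\qquad \langle\!\langle(E_\beta\cdot mE_\alpha)^2\rangle\!\rangle\le \frac CN,\qquad \operatorname{tr}\langle\!\langle m^2\rangle\!\rangle\le CN^3. \tag{11}
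$$

For $b,b'$ in a real orthonormal basis of the bulk, bulk symmetry then gives

$$
\langle\!\langle(b\cdot mE_\alpha)(b'\cdot mE_\beta)\rangle\!\rangle=\delta_{bb'}\,\frac{2D_\alpha\delta_{\alpha\beta}+O(1/N)}{\mathcal N-d-1}. \tag{12}
$$

These elements are uncorrelated with the two diagonal blocks of $m$, as one sees by reversing the sign of the bulk.

## V. Solutions

### A. High-density limit

Define

$$
\lambda_*^2=4(d-1)z\,\frac{\mathcal N}{\mathcal N-d-1},\qquad \varepsilon=\frac{\lambda_*}{\Lambda},\qquad k=q\sqrt\varepsilon, \tag{13}
$$

with $q>0$ fixed. Thus $\varepsilon\sim z^{-1/2}$ and $k\sim z^{-1/4}$. Constants $C$ may depend on $q$.

In this section we measure time in units of $1/\lambda_*$ and $p$ in units of $\lambda_*$. Then $\Lambda$ in Eq. (4) is replaced by $1/\varepsilon$, and $K$ by $K/\lambda_*$. By Eq. (8) the mean kick per unit time is $P$. The phases in Eq. (6) rotate at a rate $O(\varepsilon^{3/2})$.

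We first let $\varepsilon\to0$ at fixed $N$ on a fixed time interval $[0,T]$, using the corrector method for diffusion limits [15]. The initial value of $g$ is arbitrary and may depend on $\varepsilon$.

Let $V$ be the unitary matrix with $V(0)=1$ for which $gV$ is multiplied by $R_k$ at collisions and by the phases of Eq. (6) in between. At a collision $V\to e^{ik\tilde J}V$. With $x=gVy$ and $p=gV\dot y$, the vector $y$ moves freely except for the kicks

$$
\dot y\to\dot y+\lambda_*^{-1}V^*g^{-1}K_k\,gV\,y. \tag{14}
$$

Put $\vartheta=kt/\varepsilon$ and $X_\vartheta=e^{-i\vartheta\Omega}Xe^{i\vartheta\Omega}$. Sums of order $\varepsilon$ per collision can be averaged as follows. In a window of length $A\varepsilon$, with $A$ fixed, both $V$ and $\vartheta$ change by $o(1)$. For large $A$, uniform ergodicity replaces the sum over that window by its equilibrium average at fixed $V$ and $\vartheta$. This also applies to the unbounded matrix $K$, because collisions with $|\sigma\cdot u|<\delta|u|$ contribute only a fraction $O(\delta)$ to Eq. (5).

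Now consider $U_\varepsilon=e^{-i\vartheta\Omega}e^{ik\psi(g)}V$. At a collision it is multiplied by

$$
1+ik\,m_\vartheta-\tfrac12k^2(m^2+\Xi)_\vartheta+O(k^3),\qquad \Xi=[\psi+\psi',\tilde J]+[\psi,\psi'],
$$

where $\psi'=\psi(Rg)$. Reversal leaves $\tilde J$ unchanged and exchanges $\psi$ with $\psi'$. Hence $\langle\!\langle\Xi\rangle\!\rangle=2\langle[\psi,\Omega-L\psi]\rangle=0$, because $L$ is self-adjoint and $\langle\psi\rangle=0$.

By Eq. (9), $k\sum m_\vartheta-\vartheta\Omega$ is a martingale with jumps $O(\sqrt\varepsilon)$. By the averaging argument and the martingale central limit theorem [15], it converges to a Hermitian Brownian motion $H$ with

$$
\mathbb E\,[H(t)\otimes H(t)]=q^2t\ \mathrm{Av}_\vartheta\langle\!\langle m_\vartheta\otimes m_\vartheta\rangle\!\rangle. \tag{15}
$$

The average over a period of $\vartheta$ appears because $\vartheta=qt/\sqrt\varepsilon$ makes many turns. The terms of order $k^2$ are averaged in the same way, and those of order $k^3$ vanish in the limit. The convergence theorem for stochastic differential equations [16] then shows that $U_\varepsilon$ converges in law to the unitary solution of the Itô equation

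$$
dU=i\,dH\,U-\hat\gamma\,U\,dt,\qquad \hat\gamma=\tfrac12q^2\,\mathrm{Av}_\vartheta\langle\!\langle m_\vartheta^2\rangle\!\rangle. \tag{16}
$$

In the rest of this section $\alpha$ labels the eigenvectors $E_\perp$ and $E_\pm=(E_\parallel\pm E_t)/\sqrt2$ of $\Omega$. By Eq. (10),

$$
\hat\gamma E_\alpha=\gamma_\alpha E_\alpha,\qquad \gamma_\perp=q^2D_T,\qquad\gamma_\pm=q^2D_L.
$$

Let $F(t)$ be the matrix with orthonormal columns $F_\alpha=U^*E_\alpha$.

Let $\mathcal K(t)$ be the sum of the kick matrices in Eq. (14) up to time $t$. Since $\|K_k-K\|\le2k\|K\|$ and $P$ commutes with $\Omega$, averaging shows that $\mathcal K(t)$ converges in law, uniformly in $t$, to $\int_0^tU^*PU\,dt'$. In terms of $y$ and $\dot y-\mathcal Ky$ the dynamics is an ordinary differential equation whose coefficients are polynomials in $\mathcal K$. The evolution matrix therefore converges in law to the evolution matrix $M_T$ of

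$$
\ddot y=\big[1-F(t)F(t)^*\big]\,y. \tag{17}
$$

This matrix satisfies $\|M_T^{\pm1}\|\le e^T$.

Before the limit, the logarithms of the norms of the evolution matrix and its inverse are at most $T+\operatorname{tr}\mathcal K(T)$. By Eq. (5), this nonnegative variable has a fixed mean, to which it converges in probability. It is thus uniformly integrable, so expectations of logarithmic growth factors converge as well.

### B. Correlations of the Goldstone modes

We next show that, for fixed $\delta>0$ and $T\ge1$,

$$
\big|F_\alpha(t)^*F_\beta(t')-\delta_{\alpha\beta}\,e^{-\gamma_\alpha|t-t'|}\big|\le\delta\quad\text{for all }t,t'\in[0,T], \tag{18}
$$

except with probability $CT^2e^{-N/C}$. Here $C$ depends on $\delta$.

Fix $t'$ and put $X(t)=F_\beta(t')^*F_\alpha(t)$ for $t\ge t'$. By Eq. (16),

$$
dX=-\gamma_\alpha X\,dt-i\,w^*dH\,E_\alpha,\qquad w=U(t)F_\beta(t').
$$

Since $|w|=1$, Eqs. (11) and (12) bound the quadratic variation of the last term by $C/N$ per unit time. By the exponential martingale inequality, its oscillation over a unit interval exceeds $\delta'$ with probability at most $Ce^{-N\delta'^2/C}$. If this happens on no unit interval, $X$ stays within $C\delta'$ of $\delta_{\alpha\beta}e^{-\gamma_\alpha(t-t')}$.

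Apply this to all $t'$ on a grid of small fixed spacing. The intermediate values are covered by

$$
|F_\beta(t)-F_\beta(t')|^2=2-2\operatorname{Re}F_\beta(t')^*F_\beta(t).
$$

This proves Eq. (18).

### C. Growth over a long finite time

Equation (18) alone determines the growth rates of the singular values $s_1\ge s_2\ge\dots$ of $M_T$. Put

$$
\beta_\alpha=1+\gamma_\alpha,\qquad\mu_\alpha=\sqrt{\gamma_\alpha(\gamma_\alpha+1)}.
$$

Fix a small $\eta>0$. Let $\mu\in[\eta,1-\eta]$ be at least $\eta$ away from every $\mu_\alpha$. Let $I$ be the set of $\alpha$ with $\mu_\alpha<\mu$, and $r$ its size. We show that, if $\delta$ is small enough, independently of $N$ and $T\ge1$,

$$
s_{\mathcal N-r}\ge C^{-1}e^{\mu T},\qquad s_{\mathcal N-r+1}\le Ce^{\mu T}. \tag{19}
$$

The constants in this subsection depend on $\eta$ but not on $\delta$.

The method is the usual reduction of a finite-rank perturbation to its range. With $y_\pm=(y\pm\dot y)/2$ and $c=F^*y$, Eq. (17) reads $\dot y_\pm=\pm(y_\pm-Fc/2)$. Therefore

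$$
\begin{aligned}
y_+(t)&=e^{t-T}y_+(T)+\tfrac12\int_t^Te^{t-t'}F(t')c(t')\,dt',\\
y_-(t)&=e^{-t}y_-(0)+\tfrac12\int_0^te^{t'-t}F(t')c(t')\,dt'.
\end{aligned}\tag{20}
$$

Add these equations, multiply by $F(t)^*$, and use Eq. (18). The result is $c=\zeta+\phi$, with

$$
\zeta_\alpha(t)=\tfrac12\int_0^Te^{-\beta_\alpha|t-t'|}c_\alpha(t')\,dt',
$$

$$
\phi(t)=F(t)^*\big[e^{-t}y_-(0)+e^{t-T}y_+(T)\big]+\rho(t). \tag{21}
$$

In the norm $\|f\|_\mu=\sup_te^{-\mu t}|f(t)|$, the remainder satisfies $\|\rho\|_\mu\le C\delta\|c\|_\mu$.

For $\alpha\notin I$, the map from $c_\alpha$ to $\zeta_\alpha$ has norm at most $\beta_\alpha/(\beta_\alpha^2-\mu^2)$. This is less than one, because $\beta_\alpha^2-\mu_\alpha^2=\beta_\alpha$. Thus $\|c_\alpha\|_\mu\le C\|\phi_\alpha\|_\mu$.

For $\alpha\in I$, differentiation gives $\ddot\zeta_\alpha=\mu_\alpha^2\zeta_\alpha-\beta_\alpha\phi_\alpha$, with $\dot\zeta_\alpha(0)=\beta_\alpha\zeta_\alpha(0)$ and $\dot\zeta_\alpha(T)=-\beta_\alpha\zeta_\alpha(T)$. The first boundary condition gives

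$$
\zeta_\alpha(t)=\zeta_\alpha(0)\,k_\alpha(t)-\frac{\beta_\alpha}{\mu_\alpha}\int_0^t\sinh[\mu_\alpha(t-t')]\,\phi_\alpha(t')\,dt', \tag{22}
$$

where $k_\alpha(t)=\cosh\mu_\alpha t+(\beta_\alpha/\mu_\alpha)\sinh\mu_\alpha t$. Combining the two cases and absorbing $\rho$, we find

$$
\|c\|_\mu\le C\Big(|y_-(0)|+e^{-\mu T}|y_+(T)|+\sum_{\alpha\in I}|\zeta_\alpha(0)|\Big). \tag{23}
$$

Consider first the solutions with $y_-(0)=0$ and $\zeta_\alpha(0)=0$ for $\alpha\in I$. They form a space of dimension at least $\mathcal N-r$. On it, Eqs. (20) and (23) give $|y_+(0)|\le Ce^{-\mu T}|y_+(T)|$. The first inequality in Eq. (19) follows from the minimax principle.

Consider next the solutions with $y_+(T)=\sum_{\alpha\in I}a_\alpha F_\alpha(T)$. They form a space of dimension $\mathcal N+r$. Normalize the initial vector to one. Then $|c(t)|\le e^t$, so $|\zeta_\alpha(0)|\le C$. The second boundary condition, applied to Eq. (22), gives

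$$
\int_0^Tk_\alpha(t)\,\phi_\alpha(T-t)\,dt=O(e^{\mu T}).
$$

By Eqs. (18), (21), and (23),

$$
\phi_\alpha(T-t)=a_\alpha e^{-\beta_\alpha t}+e^{-\mu t}\,O\big(\delta|a|+e^{\mu T}\big).
$$

Since $k_\alpha\ge1$ and $\mu_\alpha<\mu$, it follows that $|a|\le C\delta|a|+Ce^{\mu T}$. Hence $|a|\le Ce^{\mu T}$ and $\|c\|_\mu\le C$. Equation (20) then gives $|y_-(T)|\le Ce^{\mu T}$, which proves the second inequality.

Let $\ell_1\ge\dots\ge\ell_{\mathcal N}$ be the list consisting of $\mathcal N-d-1$ ones and the $d+1$ numbers $\min(1,\mu_\alpha)$. Choose $\mu$ just below and just above $\ell_j$, and use $s_1\le e^T$ when $\ell_j$ is close to one. This yields

$$
\big|T^{-1}\log s_j-\ell_j\big|\le C_d\,\eta+C/T, \tag{24}
$$

where $C_d$ depends only on $d$. In particular, $s_{\mathcal N}>1$ for small $\eta$ and large $T$.

### D. Infinite times

Equation (18) is violated from time to time. Such a rare event might turn a subspace almost exactly away from the growing directions, so Eq. (24) does not yet determine the Lyapunov exponents. We now exclude this possibility.

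Take $T=N^5$ and $l\le\mathcal N$. Let $\omega$ be any $l$-dimensional subspace on which $\mathcal Q\ge0$, identified with its unit $l$-vector. We show that

$$
\big|\wedge^lM_T\,\omega\big|\ge e^{-CN^4}\,\big\|\wedge^lM_T\big\| \tag{25}
$$

except with probability $Ce^{-N/C}$, uniformly in $\omega$. The idea is that one particular noise history aligns the subspace well. Analyticity then prevents a typical history from aligning it extremely badly.

We use the variables $(Uy,U\dot y)$, in which the evolution matrices of disjoint time intervals are independent. Put $\tau=e^{-N}$. Let $B_1,B_2,B_3$ belong to the intervals $[0,1]$, $[1,1+\tau]$, and $[1+\tau,T]$. We condition on the first and last intervals and assume that Eq. (18) holds on each of them.

*The incoming subspace.* During the first interval $\mathcal Q$ increases by

$$
\iota^2=\int_0^1\big(|\dot y|^2+|(1-FF^*)y|^2\big)\,dt.
$$

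Both $y$ and $\dot y$ vary by at most $\iota$, so $|\dot y(0)|\le2\iota$. Also, $y(0)$ lies within $C\iota$ of the ranges of $F(t)$ and $F(t')$ for some $t\le1/3$ and $t'\ge2/3$. By Eq. (18) the angle between these ranges is bounded below, so $|y(0)|\le C\iota$. Consequently $\mathcal Q(w)\ge C^{-1}|w|^2$ on the subspace $\omega_1=B_1\omega$.

*The outgoing subspace.* Let $\omega_3$ be spanned by the first $l$ right singular vectors of $B_3$. Symplecticity gives $B_3^*=\mathcal JB_3^{-1}\mathcal J^{-1}$, where $\mathcal J(x,p)=(p,-x)$ reverses the sign of $\mathcal Q$. Thus $B_3^*$, like $B_3$, does not decrease $\mathcal Q$. For $w\in\omega_3$ the vectors $(B_3^*B_3)^{-j}w$ tend to zero, since the first $l$ singular values exceed one. Therefore $\mathcal Q\ge0$ on $\omega_3$.

The matrices $B_1$ and $B_2$ change $l$-volumes by factors at most $e^{CN}$. To obtain Eq. (25), it therefore suffices to prove $|\langle\omega_3,\wedge^lB_2\,\omega_1\rangle|\ge e^{-CN^4}$.

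*An aligning rotation.* In the coordinates $(x\pm p)/\sqrt2$, orthonormal bases of $\omega_1$ and $\omega_3$ have the form

$$
\begin{pmatrix}Y_j\\ Z_j\end{pmatrix}A_j,\qquad j=1,3.
$$

Here $Y_j$ is an isometry and $A_j\ge2^{-1/2}$ is Hermitian. The bounds on $\mathcal Q$ give $\|Z_3\|\le1$ and $\|Z_1\|\le1-C^{-1}$.

Choose a unitary $X$ with $XY_1=Y_3$, and let it act on both $x$ and $p$. The overlap matrix of $\omega_3$ and $X\omega_1$ is $A_3(1+Z_3^*XZ_1)A_1$. All its singular values exceed $C^{-1}$. After multiplication by a phase we may take $X\in SU(\mathcal N)$.

*Producing the rotation from the noise.* Let $b$ run through the real basis of the bulk. By Eqs. (12) and (15), the covariance of $H$ dominates $1/(CN)$ times the projector on the real span of

$$
E_\alpha b^T+bE_\alpha^T,\qquad i(E_+b^T-bE_+^T). \tag{26}
$$

The directions of the second kind are supplied by the average over $\vartheta$.

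Three exponentials of these matrices give any element of $SU(2)$ in the plane of $E_+$ and $b$. One exponential exchanges $b$ with $E_\alpha$, up to a phase. Decomposing $X$ into plane rotations thus writes it as a product of $O(N^2)$ exponentials of bounded matrices in this span.

Running through these factors during the middle interval defines a piecewise linear Hermitian path $h$, with $\int\|\dot h\|\,dt\le CN^2$. Its Cameron–Martin norm satisfies $\|h\|^2\le CN^5/\tau\le e^{2N}$.

*Analyticity.* Let $f(\theta)$ be the value of $\langle\omega_3,\wedge^lB_2\,\omega_1\rangle$ when $H$ is replaced by $H+\theta h$. In the frame rotating with the unshifted $U$, this replacement adds a term linear in $\theta$ to an ordinary differential equation. So $f$ is entire, with

$$
\log|f(\theta)|\le CN^3(1+|\theta|).
$$

At $\theta=1$, pass instead to the frame rotating with $h$. There the mean square distance between $B_2$ and $X\oplus X$ is seen to be at most $C\tau(1+\operatorname{tr}\hat\gamma)\le CN^3e^{-N}$. Hence $|f(1)|\ge e^{-CN}$, except with probability $CN^3e^{-N}$.

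We now use Cartan's estimate [17], a familiar tool for products of matrices [18]. It states that, outside disks of total radius $\delta_0$, an entire function satisfies

$$
\log\Big|\frac{f(\theta)}{f(1)}\Big|\ge-C\log\frac{C}{\delta_0}\ \max_{|\theta'-1|\le4e}\log\Big|\frac{f(\theta')}{f(1)}\Big|\qquad\text{for }|\theta-1|\le2.
$$

Take $\delta_0=e^{-2N}$. Then $|f(\theta)|\ge e^{-CN^4}$ on all but a fraction $2e^{-N}$ of the interval $0\le\theta\le e^{-N}$.

For $\theta$ in this interval, the Cameron–Martin density has second moment $e^{\theta^2\|h\|^2}\le e$. The Schwarz inequality gives

$$
\Pr\big(|f(0)|<e^{-CN^4}\big)^2\le e\,\Pr\big(|f(\theta)|<e^{-CN^4}\big).
$$

Averaging over $\theta$ proves Eq. (25).

### E. General form of the spectrum

Put $\Sigma_l=T^{-1}\,\mathbb E\log\|\wedge^lM_T\|$, with $T=N^5$. Subadditivity and the convergence in Sec. V A give

$$
\limsup_{\varepsilon\to0}\,(\lambda_1+\dots+\lambda_l)\le\Sigma_l.
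$$

For the reverse inequality, Eq. (25) and $\|M_T^{\pm1}\|\le e^T$ give

$$
T^{-1}\,\mathbb E\log|\wedge^lM_T\,\omega|\ge\Sigma_l-C/N.
$$

The subspaces with $\mathcal Q\ge0$ form a compact set, and the convergence in Sec. V A holds for arbitrary initial states. For small $\varepsilon$ the same inequality therefore holds for the collision process, uniformly in $\omega$ and in the initial state. That process preserves the condition $\mathcal Q\ge0$. By the Markov property the inequality can be applied to successive intervals of length $T$, which gives $\lambda_1+\dots+\lambda_l\ge\Sigma_l-C/N$.

Taking differences, we obtain $\lambda_j=T^{-1}\mathbb E\log s_j+O(1/N)$. Equation (24) applies outside an event of exponentially small probability. In the original units we have proved the following.

**Theorem.** *Fix $d\ge2$, $q>0$, and $\eta>0$. There is an $N_0$, and for each $N\ge N_0$ a $z_0$, with the following property. For $z\ge z_0$, with $\lambda_*$ and $k$ given by Eq. (13), the exponents $\lambda_1,\dots,\lambda_{dN}$ of the process of Sec. III differ by at most $\eta\lambda_*$ from the corresponding members of this list, arranged in decreasing order:*

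- *$\lambda_*$, repeated $dN-d-1$ times;*
- *the value (1) with $\Gamma=\Lambda D_Tk^2$, repeated $d-1$ times;*
- *the value (1) with $\Gamma=\Lambda D_Lk^2$, repeated twice.*

## VI. Results and discussion

For disks, counting sines and cosines, the theorem gives two transverse and four longitudinal exponents per wave number. These are the multiplicities seen in simulations [1,3].

The other positive exponents all approach $\lambda_*\simeq2\sqrt{(d-1)z}$. Thus $\lambda_*$ is also the sum of the positive exponents per degree of freedom, the analog in this model of the Kolmogorov–Sinai entropy. A growth of that entropy with roughly the square root of the collision frequency was reported by Dellago and Posch [19].

Equation (1) has the algebraic form of Bogoliubov's spectrum for a Bose gas. For $\Gamma\ll\lambda_*$ it is linear, $\lambda\simeq c\,k$, with

$$
c_{T,L}^2=\Lambda D_{T,L}\,\lambda_*\simeq4d\sqrt{d-1}\ D_{T,L}\ z^{3/2}. \tag{27}
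$$

The squared slope is a diffusion coefficient times the entropy per degree of freedom. The branches bend upward and end in the bulk at $\Gamma/\lambda_*=(\sqrt5-1)/2$, that is, at $k\approx0.786\,\lambda_*/c$.

Table I gives the bounds derived in the Appendix.

**Table I.** Intervals containing all limit points as $N\to\infty$, rounded outward.

| $d$ | $D_T$ | $D_L$ | $c_T/z^{3/4}$ | $c_L/z^{3/4}$ |
|---|---|---|---|---|
| 2 | 0.0537–0.0572 | 0.215–0.233 | 0.655–0.676 | 1.312–1.364 |
| 3 | 0.0253–0.0263 | 0.0783–0.0817 | 0.656–0.669 | 1.153–1.178 |

The longitudinal slope does not vanish at high density. It diverges, and for disks it is about twice the transverse slope.

The limiting process shows why an equation for first moments cannot give this result. By Eqs. (16) and (17), the components of $\mathbb E[Uy]$ and $\mathbb E[U\dot y]$ along $E_\alpha$ obey

$$
\dot{\bar x}=\bar p-\gamma_\alpha\bar x,\qquad\dot{\bar p}=-\gamma_\alpha\bar p.
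$$

In the original units the average therefore decays at the rate $\Gamma$, whereas the exponents are $\pm\sqrt{\Gamma(\Gamma+\lambda_*)}$. The part of a mode that collisions scatter into the bulk has mean zero. It nevertheless evolves at the rate $\lambda_*$, and so affects the exponent at leading order. In Ref. [7] the deviations from simulations were ascribed to ring collisions and similar terms. At high density the first-moment method fails even when the collisions are generated by molecular chaos.

Forster *et al.* found $c_T=2.48(3)$ and $c_L=3.13(7)$ for deterministic disks at $n=0.7$ [2]. Henderson's equation of state [20] gives $z\approx4.1$ there, and Table I then gives $c_T\approx1.9$ and $c_L\approx3.9$. The order of the two branches is correct, and both values are off by about a quarter. This is only a rough check, since $z^{-1/2}\approx0.5$ is not small.

The result has three limitations. First, real dense systems have correlated collisions and eventually crystallize. We expect this to change the constants $D$ but not the form of Eq. (1), although that is a conjecture. Second, $z\to\infty$ is taken before $N\to\infty$. Third, the slopes (27) are those of the limiting dispersion relation. We have not interchanged $k\to0$ with $z\to\infty$.

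## VII. Conclusion

We have calculated the infinite-time Lyapunov spectrum of hard spheres with Enskog collision statistics at high collision frequency, without a closure for the tangent-space vectors. The Goldstone exponents are given by Eq. (1), from the linear regime to the point where they join a flat bulk spectrum. Their slopes grow as $z^{3/4}$ and are fixed by a diffusion coefficient and the entropy per degree of freedom.

The derivation of the finite-time growth rates in Sec. V C uses only Eqs. (17) and (18). The correlation function in Eq. (18) involves only the reflections and their phases. It could therefore be measured in molecular dynamics, which would test the mechanism for deterministic hard spheres.

## Appendix: Bounds on the damping constants

### 1. Variational formula

Since $J$ is odd in $\sigma$, the weight $(-\sigma\cdot u)_+$ in $\overline J$ may be replaced by $-\sigma\cdot u/2$. With $\sum_jv_j=0$ this gives

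$$
(\overline Jx)_i=-\frac{(\hat k\cdot v_i)x_i+(v_i\cdot x_i)\hat k+(\hat k\cdot x_i)v_i}{2d(d+2)}. \tag{A1}
$$

Averaging between zero modes gives the elements of $\Omega$ quoted in Sec. IV B.

Put $S_\alpha=\overline JE_\alpha(v)-\sum_\beta E_\beta(v)\Omega_{\beta\alpha}$. For a translation along a unit vector $e$, and for the time translation,

$$
(S_e)_i=-\frac{A_ev_i}{2d(d+2)\sqrt N},\qquad (S_t)_i=-\frac{b(v_i)}{2d(d+2)\sqrt{dN}},
$$

where

$$
A_e=\hat ke^T+e\hat k^T-\tfrac2d(\hat k\cdot e),\qquad b(v)=2(\hat k\cdot v)v+(v^2-d-2)\hat k.
$$

By bulk symmetry $f_\alpha=g\psi(g)E_\alpha$ depends only on $v$. With $\nabla f=Rf(Rv)-f(v)$, it solves $-\overline{\nabla f_\alpha}=S_\alpha$. Furthermore $gmE_\alpha=JE_\alpha(v)+\nabla f_\alpha$. The cross term in the square is odd under reversal, so

$$
D_\alpha=\tfrac12\langle\!\langle|JE_\alpha(v)|^2\rangle\!\rangle+\|S_\alpha\|_{-1}^2,
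$$

$$
\|S\|_{-1}^2=\sup_f\Big\{2\langle S\cdot f\rangle-\tfrac12\langle\!\langle|\nabla f|^2\rangle\!\rangle\Big\}. \tag{A2}
$$

For $N\to\infty$ the distribution of two velocities becomes Maxwellian, with a uniformly bounded density ratio. Write $\|(Av_i)_i\|_{-1}^2=NX_1\operatorname{tr}A^2$ for symmetric traceless $A$, and $\|(b(v_i))_i\|_{-1}^2=NX_2$. Using $\langle|\sigma\cdot u|\rangle=2/\sqrt\pi$ and $\langle|\sigma\cdot u|^3\rangle=8/\sqrt\pi$, we find, up to terms $o(1)$,

$$
\begin{aligned}
D_\perp&=\frac1{2\sqrt\pi\,d(d+2)}+\frac{X_1}{2d^2(d+2)^2},\\
D_\parallel&=\frac3{2\sqrt\pi\,d(d+2)}+\frac{(d-1)X_1}{d^3(d+2)^2},\\
D_t&=\frac3{4\sqrt\pi\,d^2}+\frac{X_2}{4d^3(d+2)^2}.
\end{aligned}\tag{A3}
$$

Any trial function in Eq. (A2) gives a lower bound. For upper bounds, let $L_{ij}f=\int d\sigma\,(-\sigma\cdot u)_+\nabla f$ be the collision operator of one pair. If $S=N^{-1}\sum_{i<j}S_{ij}$, taking the supremum for each pair separately gives

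$$
\|S\|_{-1}^2\le\frac1N\sum_{i<j}\big\langle S_{ij}\cdot(-L_{ij})^{-1}S_{ij}\big\rangle. \tag{A4}
$$

The same inequality holds for scalar functions of $v$ or $g$.

### 2. The pair operator

The operator $L_{ij}$ conserves $|u|$ and $\bar v=(v_i+v_j)/2$. Its total rate is $\nu(u)=\int d\sigma\,(\sigma\cdot u)_+$. Let $W$ be an antisymmetric matrix. Rotational symmetry gives three kinds of eigenfunctions of $-L_{ij}/\nu$.

| Function | Eigenvalue |
|---|---|
| $u\cdot Au$ in $f_i+f_j$, or the part of $Au$ along $u$ in $f_i-f_j$ | $\nu_1=8d/[(d+1)(d+3)]$ |
| The part of $Au$ perpendicular to $u$ in $f_i-f_j$ | $\nu_2=(6d+2)/[(d+1)(d+3)]$ |
| $Wu$ in $f_i-f_j$ | $\nu_3=6/(d+1)$ |

To obtain the eigenvalues, let $\theta$ be the angle between $\sigma$ and $u$. The collisional averages of $\cos^2\theta$ and $\cos^4\theta$ are $2/(d+1)$ and $8/[(d+1)(d+3)]$. The eigenvalue $\nu_1$ is the average of $4d\cos^2\theta\sin^2\theta/(d-1)$.

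For $B=A$ or $W$, a collision changes $f_i-f_j=Bu$ by a vector of squared length $4[(\sigma\cdot u)^2a^2+(a\cdot u)^2]$, where $a=(1-\sigma\sigma^T)B\sigma$. This gives $\nu_3$ for $W$, and the Rayleigh quotient $6d/[(d+1)(d+2)]$ for $A$. The part of $Au$ along $u$ carries a fraction $2/(d+2)$ of its squared norm, which determines $\nu_2$.

### 3. The last two estimates in Eq. (11)

Any vectors $w_i$ with zero sum satisfy

$$
\begin{aligned}
\sum_iw_i\cdot Aw_i&=\frac1N\sum_{i<j}w_{ij}\cdot Aw_{ij},\\
\sum_iw_i^2\,(\hat k\cdot w_i)&=\frac{d}{(d-1)N}\sum_{i<j}\hat k\cdot\Big(w_{ij}w_{ij}^T-\frac{w_{ij}^2}d\Big)(w_i+w_j).
\end{aligned}\tag{A5}
$$

Each $E_\beta(v)\cdot S_\alpha$ is a constant multiple of $1/N$ times one of these sums, with $w=v$. By Eq. (A4) its squared norm $\|\cdot\|_{-1}^2$ is $O(1/N)$. This bounds the contribution of $\psi$ to $\langle\!\langle(E_\beta\cdot mE_\alpha)^2\rangle\!\rangle$. The contribution of $\tilde J$ is also $O(1/N)$, because its elements between zero modes are $O(1/N)$ and the total rate is $O(N)$.

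By Eq. (A1), an element of $\overline{\tilde J}$ between bulk vectors $b,b'$ is proportional to the polarization of the second sum in Eq. (A5), evaluated on $v$, $gb$, and $gb'$. Collisions of one pair act on all three relative vectors through a common element of $O(d)$. In the frame moving with that element they form a random walk with a fixed step distribution and rate $\nu(u)$.

The pair terms are matrix elements of the symmetric traceless representation of $O(d)$. On these the walk has a gap of at least $|u|/C$, since the representation is finite-dimensional and has no invariant vector. Equation (A4) then bounds the squared norm of each element by $CN\langle(v_i^2+v_j^2)/|u|\rangle\le CN$. Summing over the $O(N^2)$ elements gives $\operatorname{tr}\langle\!\langle m^2\rangle\!\rangle\le CN^3$.

### 4. Lower bounds

In the remaining formulas terms $o(1)$ for $N\to\infty$ are omitted. We use

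$$
\langle\nu u^2\rangle=\frac{2(d+1)}{\sqrt\pi},\qquad\langle\nu u^4\rangle=\frac{4(d+1)(d+3)}{\sqrt\pi}.
$$

For $f_i=Av_i$ one finds $\frac12\langle\!\langle|\nabla f|^2\rangle\!\rangle=3N\operatorname{tr}A^2/[\sqrt\pi(d+2)]$. For $f_i=a_1(\hat k\cdot v_i)v_i+a_2v_i^2\hat k$ one finds

$$
\tfrac12\langle\!\langle|\nabla f|^2\rangle\!\rangle=\frac{N(d-1)}{\sqrt\pi\,d}\Big(\frac72a_1^2+6a_2^2\Big),\qquad\langle b(v_i)\cdot f_i\rangle=2(d+2)(a_1+a_2).
$$

Optimizing the amplitudes in Eq. (A2) gives

$$
X_1\ge\frac{\sqrt\pi\,(d+2)}3,\qquad X_2\ge\frac{38\sqrt\pi\,d(d+2)^2}{21(d-1)}. \tag{A6}
$$

### 5. Upper bounds

For the first source we use $Av_i=N^{-1}\sum_jAu$. For the second we use

$$
b(v_i)=\frac1N\sum_j\Big[\kappa_1\Big(uu^T-\frac{u^2}d\Big)\hat k+\kappa_2A_{\bar v}u+\kappa_3(\hat k\bar v^T-\bar v\hat k^T)u\Big]+2(1-\kappa_1)(\Theta-1)\hat k,
$$

where $\Theta=N^{-1}\sum_jv_jv_j^T$. This identity holds provided

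$$
\kappa_1+\frac{d-2}{2d}\kappa_2-\frac{\kappa_3}2=2,\qquad-\frac{\kappa_1}d+\frac{\kappa_2+\kappa_3}2=1.
$$

By Eq. (A5), the term containing $\Theta$ does not contribute as $N\to\infty$.

Put $I_d=\langle u^2/\nu\rangle$ and $w_d=(2/\nu_1+d/\nu_2)/(d+2)$. Equation (A4) yields

$$
X_1\le\frac{I_dw_d}d,\qquad X_2\le\frac{(d-1)I_d}{d^2}\Big[\frac{2(d+1)\kappa_1^2}{\nu_1}+(d+2)w_d\kappa_2^2+\frac{d\kappa_3^2}{\nu_3}\Big]. \tag{A7}
$$

Together with Eq. (A3), this proves the first estimate in Eq. (11) in every dimension.

For $d=2$ we have $I_2=\pi^{3/2}$ and $w_2=225/224$. The choice $\kappa=(7/3,\,11/3,\,2/3)$ gives

$$
2.363\le X_1\le2.797,\qquad102.6\le X_2\le118.5.
$$

For $d=3$ we have $I_3=16/\sqrt\pi$ and $w_3=28/25$. The choice $\kappa=(7/4,\,11/4,\,5/12)$ gives

$$
2.954\le X_1\le3.371,\qquad120.2\le X_2\le134.9.
$$

Substitution into Eqs. (A3) and (27) gives Table I.

## References

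[1] H. A. Posch and R. Hirschl, in *Hard Ball Systems and the Lorentz Gas*, edited by D. Szász (Springer, Berlin, 2000).

[2] C. Forster, R. Hirschl, H. A. Posch, and W. G. Hoover, Physica D **187**, 294 (2004); arXiv:nlin/0211047, Eqs. (12) and (13).

[3] J.-P. Eckmann, C. Forster, H. A. Posch, and E. Zabey, J. Stat. Phys. **118**, 813 (2005).

[4] H. Bosetti and H. A. Posch, Commun. Theor. Phys. **62**, 451 (2014).

[5] J.-P. Eckmann and O. Gat, J. Stat. Phys. **98**, 775 (2000).

[6] S. McNamara and M. Mareschal, Phys. Rev. E **64**, 051103 (2001); M. Mareschal and S. McNamara, Physica D **187**, 311 (2004).

[7] A. S. de Wijn and H. van Beijeren, Phys. Rev. E **70**, 016207 (2004).

[8] A. S. de Wijn, arXiv:nlin/0603021.

[9] T. Chung, D. Truant, and G. P. Morriss, arXiv:0904.1286.

[10] M. Kac, in *Proceedings of the Third Berkeley Symposium on Mathematical Statistics and Probability*, Vol. 3 (1956), p. 171.

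[11] Ch. Dellago and H. A. Posch, Phys. Rev. Lett. **78**, 211 (1997).

[12] C. Liverani and M. P. Wojtkowski, *Ergodicity in Hamiltonian systems*, arXiv:math/9210229.

[13] M. L. Eaton and M. D. Perlman, Pacific J. Math. **73**, 73 (1977).

[14] S. P. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability* (Springer, London, 1993), Chaps. 6 and 16.

[15] S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence* (Wiley, New York, 1986), Chaps. 7 and 12.

[16] T. G. Kurtz and P. Protter, Ann. Probab. **19**, 1035 (1991).

[17] B. Ya. Levin, *Lectures on Entire Functions* (American Mathematical Society, Providence, 1996), Lecture 11.

[18] M. Goldstein and W. Schlag, Ann. of Math. **154**, 155 (2001).

[19] Ch. Dellago and H. A. Posch, Physica A **240**, 68 (1997).

[20] D. Henderson, Mol. Phys. **30**, 971 (1975).
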